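# The hierarchical Cannings process in an arbitrary environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greven, den Hollander and Klimovsky studied the hierarchical Cannings process with stationary random resampling rates. They gave a criterion for coexistence of types when the random factors in these rates are bounded away from $0$ and $\infty$, conjectured that this restriction is unnecessary, and identified the hierarchical mean-field limit. We treat both questions for an arbitrary deterministic environment.

For every order $N$ we give an explicit necessary and sufficient condition for coexistence. For random environments it becomes a deterministic condition under a first-moment assumption, with no assumption on dependence. This proves the conjecture, after a correction that is needed for irregular migration rates. For independent environments we obtain a criterion without moment assumptions. We also show that the renormalization recursion describes the variance of block averages with relative error $O(1/N)$, uniformly in the level and the environment. Finally, we prove the mean-field limit at levels that may grow arbitrarily fast with $N$.

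## 1 Introduction

### 1.1 Motivation and goal

The hierarchical Cannings process of [GHKK14] describes type frequencies in colonies indexed by the hierarchical group $\Omega_N$. Mass migrates within blocks of all sizes, with coefficients $(c_k)$. At random times a block is mixed and a fraction of it is replaced by a single type. The model extends the interacting Fleming–Viot diffusions of [DGV95].

In [GHK18], Greven, den Hollander and Klimovsky give a block $\xi$ of height $k$ the resampling measure $\lambda_k\chi^\xi$. The field $\chi$ is stationary, and its total masses $\rho^\xi>0$ are tail trivial, with mean one and finite variance. Two of their principal results are the following.

1. *Fixed $N$.* If $\rho$ is bounded away from $0$ and $\infty$, then the stated criterion for coexistence is
$$\sum_{k\ge0}\frac1{c_k+N^{-1}\lambda_{k+1}}\sum_{l=0}^k\lambda_l<\infty. \tag{1.1}$$
They conjecture that the boundedness can be dropped [GHK18, Section 3.3].
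2. *$N\to\infty$.* For fixed $k$, the $k$-block average on time scale $N^k$ converges to a McKean–Vlasov process with volatility $d_k$, where
$$d_{k+1}=\mathbb E\left[\frac{c_k(\mu_k\rho+d_k)}{c_k+\mu_k\rho+d_k}\right],\qquad \mu_k=\tfrac12\lambda_k. \tag{1.2}$$

The recent classification in [GH26] concerns the continuum hierarchical group, with spatially homogeneous rates that satisfy regularity conditions. Our goal is to answer the two questions above without statistical assumptions on the environment.

### 1.2 Summary of the main results

We attach to every block a *quenched volatility*, defined by a finite-$N$ version of (1.2). It is an effective conductance in the tree of blocks. It controls the probability that two lineages coalesce in the block (Theorem 3.5), and so leads to a coexistence criterion for every environment (Theorem 3.1). Theorems 3.3 and 3.4 give deterministic criteria for random environments. The same volatility appears in the mean-field limit (Theorem 3.6).

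The coalescent duality and the second-moment approach to clustering come from [GHKK14, GHK18]. Our description of a single lineage is the standard one for hierarchical walks [DGW05, BGPW14]. Theorem 3.1 has the form of a Wiener test, compare [L63], and the network arguments use the Dirichlet principle as in [LP16].

### 1.3 Outline

Section 2 defines the model and Section 3 states the theorems. Section 4 constructs the process and its dual. Section 5 proves the variance estimate, Section 6 the dichotomies, and Section 7 the mean-field limit.

## 2 The model

### 2.1 Blocks and rates

Fix $N\ge2$. The *sites* $\eta\in\Omega_N$ are the finitely supported sequences $(\eta^l)_{l\ge0}$ in $\{0,\dots,N-1\}$. A *block* $\xi$ of height $|\xi|=k$ is a set of $N^k$ sites that agree in all coordinates $l\ge k$. Sites are the blocks of height $0$.

Blocks form a tree under inclusion. We write $\xi^+$ for the parent of $\xi$, and $\zeta\sim\xi$ if $\zeta\ne\xi$ and $\zeta^+=\xi^+$. The blocks $o_0\subset o_1\subset\cdots$ containing the origin form the *spine*.

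Fix $c_k>0$ for $k\ge0$, and $d_0\ge0$. An *environment* assigns a finite measure $\Lambda^\xi$ on $(0,1]$ to each block. Put
$$\lambda^\xi=\Lambda^\xi((0,1])+2d_01_{\{|\xi|=0\}},\qquad \kappa_\xi=N^{-|\xi|}\lambda^\xi.$$
For $|\xi|\ge1$ put
$$\lambda^{*\xi}=\int r^{-2}\Lambda^\xi(dr),\qquad q_\xi=N^{-|\xi|}\lambda^{*\xi},\qquad m_\xi=N^{1-|\xi|}c_{|\xi|-1},$$
and set $m_\eta=q_\eta=0$ for sites. The environment is *admissible* if all $q_\xi$ are finite and $\sum_k(m_{o_k}+q_{o_k})<\infty$. This says that mass leaves each site at a finite rate. All environments below are admissible, almost surely if they are random.

### 2.2 The generator

Let $E$ be a compact Polish type space with at least two points. For $x\in\mathcal P(E)^{\Omega_N}$, let $y_\xi=y_\xi(x)$ be the average of $x_\eta$ over $\eta\in\xi$. Let $\Phi_{r,a,\xi}$ replace every $x_\eta$, $\eta\in\xi$, by $(1-r)y_\xi+r\delta_a$. On the span of the products $\prod_i\langle x_{\eta_i},f_i\rangle$, $f_i\in C(E)$, define
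$$\begin{aligned}LF(x)={}&\sum_\xi m_\xi\sum_{\eta\in\xi}\frac{\partial F}{\partial x_\eta}[y_\xi-x_\eta]+\sum_\eta L^{d_0}_\eta F(x)\\&+\sum_\xi N^{-|\xi|}\int\frac{\Lambda^\xi(dr)}{r^2}\int y_\xi(da)\,\big[F(\Phi_{r,a,\xi}x)-F(x)\big].\end{aligned}$$
Here $L^{d_0}_\eta$ is the Fleming–Viot operator at $\eta$, normalized so that pairs coalesce at rate $2d_0$.

The factor $N^{-|\xi|}$ is the one used in the homogeneous model and in [GHK18, Section 5]. The factor $N^{-2|\xi|}$ displayed in [GHK18, Section 2.2.2] amounts to rescaling $\Lambda^\xi$. Note that $L$ mixes a block at rate $q_\xi$, which involves $\lambda^{*\xi}$. The effective migration in [GHK18] is written with $\lambda^\xi$ instead; we follow the generator.

**Proposition 2.1 (Well-posedness and equilibrium).** *The martingale problem for $L$ is well-posed. Suppose that its solution $X$ satisfies $y_{o_k}(X(0))\to\theta\in\mathcal P(E)$ in probability as $k\to\infty$. Then the law of $X(t)$ converges as $t\to\infty$ to a law $\nu_\theta$ that depends on the initial state only through $\theta$.*

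The hypothesis holds for stationary ergodic initial states with mean $\theta$. We speak of *clustering* if $\nu_\theta=\int\theta(du)\,\delta_{(\delta_u)^{\Omega_N}}$ for all $\theta$. We speak of *coexistence* if $\int\nu_\theta(dx)\operatorname{Var}_{x_\eta}(f)>0$ for all $\eta$ whenever $\operatorname{Var}_\theta(f)>0$.

### 2.3 The quenched volatility

Define
$$a_k=\sum_{j>k}m_{o_j},\qquad b_\xi=\sum_{\xi'\supsetneq\xi}q_{\xi'},\qquad h_\xi=a_{|\xi|}+\tfrac12b_\xi,$$
and abbreviate $b_k=b_{o_k}$, $h_k=h_{o_k}$. The effective migration coefficients, without and with mixing, are
$$\hat c_k=N^ka_k=\sum_{j\ge k}N^{k-j}c_j,\qquad \hat c^{\,\xi}=N^{|\xi|}h_\xi.$$
Put $\mu^\xi=\frac12\lambda^\xi$. Starting from $d^\eta=0$ at sites, where $d_0$ is already included in $\mu^\eta$, define recursively
$$e^\zeta=\frac{\hat c^{\,\zeta}(\mu^\zeta+d^\zeta)}{\hat c^{\,\zeta}+\mu^\zeta+d^\zeta},\qquad d^\xi=\frac1N\sum_{\zeta:\,\zeta^+=\xi}e^\zeta. \tag{2.1}$$

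## 3 Main theorems

### 3.1 Results for fixed $N$

Let $\tau_{ij}=1/(a_i+a_j+b_{i\wedge j})$ and
$$g_k=\sum_{i,j\ge k}N^{k-i-j}\tau_{ij},\qquad g_k'=\sum_{i,j>k}N^{k-i-j}(\tau_{ij}-\tau_{ik}-\tau_{kj}+\tau_{kk}).$$
These are Green functions, and all their terms are nonnegative (see (4.3)). We use the convention $0\cdot\infty=0$.

**Theorem 3.1 (Dichotomy in every environment).** *Coexistence holds if*
$$W=\sum_{k\ge0}\Big(g_k\,\lambda^{o_k}+g'_k\sum_{\zeta\sim o_k}e^\zeta\Big)<\infty,$$
*and clustering holds if $W=\infty$.*

**Corollary 3.2 (Regular rates).** *The condition*
$$\sum_{k\ge0}\frac{\mu^{o_k}+d^{o_k}}{\hat c^{\,o_k}}<\infty$$
*implies coexistence. It is also necessary if $\limsup_k\hat c^{\,o_{k+1}}/\hat c^{\,o_k}<N$.*

Now let the environment be random, with law $\mathbb P$.

**Theorem 3.3 (Finite mean, arbitrary dependence).** *Let $\lambda_k>0$ satisfy $\sum_kN^{-k}\lambda_k<\infty$, and put $\rho^\xi=\lambda^\xi/\lambda_{|\xi|}$. Suppose that*
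$$\sup_\xi\mathbb E\rho^\xi<\infty,\qquad \lim_{\delta\downarrow0}\sup_\xi\mathbb P(\rho^\xi<\delta)=0,\qquad \sup_{k\ge1}\frac{\mathbb E\lambda^{*o_k}}{\lambda_k}<\infty. \tag{3.1}$$
*Then coexistence holds a.s. if*
$$\sum_{k\ge0}\frac1{\hat c_k}\sum_{l=0}^k\lambda_l<\infty, \tag{3.2}$$
*and clustering holds a.s. otherwise.*

The first two conditions in (3.1) hold when the $\rho^\xi$ are identically distributed, positive and integrable. The third holds in [GHK18], because $\chi$ is stationary and the mean resampling measures integrate $r^{-2}$.

For the next result put
$$R_l=\sum_{k\ge l}\frac1{\hat c_k},\qquad \check c_l=\Big(\sum_{k\ge l}\frac{N^{l-k}}{\hat c_k}\Big)^{-1}.$$

**Theorem 3.4 (Independence, no moments).** *Let the $\Lambda^\xi$ be independent, with laws depending only on $|\xi|$. Suppose that a.s. $\lambda^\xi>0$ for all $\xi$, and $\lambda^{*\xi}\le C\lambda^\xi$ for $|\xi|\ge1$, where $C$ is a constant. Then coexistence holds a.s. if*
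$$R_0<\infty\quad\text{and}\quad\sum_{l\ge0}R_l\,\mathbb E\big[\lambda^{o_l}\wedge\check c_l\big]<\infty, \tag{3.3}$$
*and clustering holds a.s. otherwise.*

The following estimate is the basis of Theorem 3.1. Let $X^\zeta$ be the process on a block $\zeta$ obtained by keeping only the terms of $L$ indexed by blocks inside $\zeta$, including $\zeta$ itself. Start it from $\theta$ at every site.

**Theorem 3.5 (Renormalization at finite $N$).** *Let $S$ be an independent exponential time with mean $N^{|\zeta|}/(2\hat c^{\,\zeta})$. Then $\operatorname{Var}\langle y_\zeta(X^\zeta(S)),f\rangle=\pi^\zeta\operatorname{Var}_\theta(f)$, where, for every environment and every block,*
$$\frac N{N+4}\cdot\frac{\mu^\zeta+d^\zeta}{\hat c^{\,\zeta}+\mu^\zeta+d^\zeta}\le\pi^\zeta\le\frac N{N-1}\cdot\frac{\mu^\zeta+d^\zeta}{\hat c^{\,\zeta}+\mu^\zeta+d^\zeta}.$$

### 3.2 Results for $N\to\infty$

Let $Z^{c,d,\Lambda}_\theta$ be the McKean–Vlasov process of [GHKK14], started from $\theta$. It has drift $c(\theta-y)$, Fleming–Viot volatility $d$ and resampling measure $\Lambda$. Its dual is the coalescent with $\Lambda$-mergers and additional pair mergers at rate $2d$, in which each lineage is frozen at rate $c$. At the end, all lineages draw independent types from $\theta$.

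**Theorem 3.6 (Mean-field limit at arbitrary levels).** *For each $N$ choose migration coefficients, an environment and a height $k=k(N)\ge1$, and put $\xi=o_k$. Let $X(0)$ have independent components with mean $\theta$. Suppose that the time scales separate:*
$$\lambda^{*\xi}=O(c_{k-1}),\qquad N^k(a_{k+1}+b_k)=o(c_{k-1}). \tag{3.4}$$
*Suppose also that $c_k/c_{k-1}\to c<\infty$, $d^\xi/c_{k-1}\to d$, and $\Lambda^\xi/c_{k-1}\to\Lambda$ weakly on $[0,1]$. Then, in Skorokhod space,*
$$\big(y_\xi(X(tN^k/c_{k-1}))\big)_{t\ge0}\Longrightarrow Z_\theta^{c,d,\Lambda}.$$

As in [GHK18], the environments may be restrictions of one field $\Lambda^\xi=\lambda_{|\xi|}\chi^\xi$, indexed by the blocks of $\Omega_\infty=\bigoplus\mathbb N_0$ and a.s. admissible for some $N$. Let $\rho^\xi$ now denote the total mass of $\chi^\xi$.

**Corollary 3.7 (Stationary environments, no moments).** *Let the law of the field be invariant under translations of $\Omega_\infty$. Suppose that the $\rho^\xi$ all have the same law, and form an ergodic sequence along the children of each block. Let $X(0)$ be as in Theorem 3.6. Then, for a.e. environment and every $k\ge1$,*
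$$\big(y_{o_k}(X(tN^k))\big)_{t\ge0}\Longrightarrow Z_\theta^{c_k,d_k,\Lambda^{o_k}},$$
*with $d_k$ given by (1.2).*

This ergodicity is the averaging hypothesis used in [GHK18, Section 6.1].

### 3.3 Summary of the effects of the environment

**1. The conjecture.** Condition (1.1) always implies (3.2). Indeed, put $\bar c_k=c_k+\lambda_{k+1}/N$. Under (1.1) we have $\lambda_{k+1}\le\bar c_{k+1}$ for large $k$, so $\bar c_k\le c_k+\bar c_{k+1}/N$. Iterating and using $N^{-j}\bar c_j\to0$ gives $\bar c_k\le\hat c_k$ for large $k$.

Conversely, (3.2) implies (1.1) when $\hat c_k=O(c_k)$, for instance when $\limsup c_{k+1}/c_k<N$. For such migration, Theorem 3.3 proves the conjecture as posed. It also removes the second moment, stationarity and tail triviality.

**2. A necessary correction.** For irregular migration, (1.1) is not necessary, even in a homogeneous environment. Take $\lambda_k=1$ and $\Lambda^\xi=\delta_1$ for $|\xi|\ge1$. Take $c_k=N^{k/2}$ for even $k$ and $c_k=1$ for odd $k$. Then (1.1) fails, while $\hat c_k\ge N^{(k-1)/2}$, so (3.2) holds.

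**3. Mixing matters.** The last condition in (3.1) cannot be omitted. If $c_k=\lambda^{o_k}=1$ and $\lambda^{*o_k}=(k+1)^3$ in a homogeneous environment, then (3.2) fails, but Corollary 3.2 gives coexistence.

**4. Heavy tails move the threshold.** Let $\Lambda^\xi=\lambda_{|\xi|}\rho^\xi\delta_1$ with i.i.d. positive $\rho^\xi$. Take $c_k=(k+1)^a$ with $a>1$, and $\lambda_k=(k+1)^b$. If $\mathbb E\rho<\infty$, then coexistence holds exactly when $a-b>2$. If $\mathbb P(\rho>x)\asymp x^{-\alpha}$ as $x\to\infty$, with $0<\alpha<1$, then (3.3) becomes $\alpha(a-b)>2$.

In fact (3.2) fails as a criterion for *every* law with infinite mean. Take $c_l=N^{l/2}$ and $\lambda_l=x_lc_l$, and put $\phi(x)=\mathbb E[1\wedge x\rho]$. Then (3.2) reads $\sum x_l<\infty$, while (3.3) reads $\sum\phi(x_l)<\infty$. Since $\phi(x)/x\to\infty$ as $x\downarrow0$, some positive sequence satisfies the first condition and not the second. Placing its terms at sufficiently sparse heights, with very small values in between, makes the environment admissible.

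**5. Scope.** We do not address the results of [GHK18] on cluster formation.

## 4 Existence, duality and equilibrium

### 4.1 The spatial coalescent

Take $p$ labels located in $\Omega_N$. Each block $\xi$ of positive height has an *individual clock* of rate $m_\xi$ for each label, and one *joint clock* of rate $q_\xi$. The clocks are independent Poisson processes.

- When its individual clock rings, a label in $\xi$ jumps to a uniform site of $\xi$.
- When the joint clock rings, all labels in $\xi$ do so independently. In addition, $r$ is drawn from the normalization of $r^{-2}\Lambda^\xi(dr)$, and each label in $\xi$ *takes part* in the event with probability $r$.
- At a site $\eta$ holding $n$ labels, each set of $j\ge2$ of them takes part in an event at rate $\int r^{j-2}(1-r)^{n-j}\Lambda^\eta(dr)+2d_01_{\{j=2\}}$.

This is the *free system*. It is well defined, since admissibility confines the labels to a finite block during any bounded time interval.

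The coalescent $\Pi_t$ is read off from it. Each group follows its smallest label, called its *leader*, and groups merge when their leaders take part in the same event. Write $Y_G(t)$ for the position of group $G$.

**Lemma 4.1.** *Let a label start in $\xi$. Let $K_t$ be the largest height of a block strictly containing $\xi$ at which its individual clock or the joint clock has rung by time $t$. Put $K_t=|\xi|$ if there is none. At time $t$ the label lies in the block of height $K_t$ containing $\xi$. Given the clocks, it is uniform there if $K_t>|\xi|$ or if it started uniformly in $\xi$. Labels with independent starting points are independent given the clocks.*

*Proof.* Given the clocks, the labels use independent jump destinations. The uniform law on a block is preserved by averaging over a sub-block or over a disjoint block. $\square$

*Proof of Proposition 2.1.* The operator $L$ has dense domain, takes values in the continuous functions on a compact space, satisfies the positive maximum principle and annihilates constants. Hence a solution exists [EK86, Theorem 4.5.4].

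We claim that every solution satisfies
$$E\prod_{i=1}^p\langle X_{\eta_i}(t),f_i\rangle=E\prod_{G\in\Pi_t}\Big\langle X_{Y_G(t)}(0),\prod_{i\in G}f_i\Big\rangle, \tag{4.1}$$
where label $i$ starts at $\eta_i$ and the coalescent is independent of $X(0)$.

Consider the finitely many products of the form on the right with all positions in $o_n$. Expanding them shows that the terms of $L$ indexed by blocks inside $o_n$ act as the generator of the coalescent on $o_n$. The remaining terms are bounded by $2p(a_n+b_n)\prod_i\|f_i\|_\infty$. Variation of constants gives (4.1), for the coalescent on $o_n$, with an error $O(t(a_n+b_n))$. Letting $n\to\infty$ proves the claim. Uniqueness and the strong Markov property follow [EK86, Theorem 4.4.2].

The partition $\Pi_t$ is eventually equal to some $\Pi_\infty$. In (4.1), replace $\Pi_t$ by $\Pi_s$ for a fixed $s<t$. The error is at most a constant times $P(\Pi_s\neq\Pi_\infty)$.

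Condition on the history up to time $s$ and on the clocks. By Lemma 4.1, for large $t$ the labels are independent and uniform on spine blocks whose heights tend to infinity. Letting $t\to\infty$ and then $s\to\infty$, we find that (4.1) converges to $E\prod_{G\in\Pi_\infty}\langle\theta,\prod_{i\in G}f_i\rangle$. These moments determine $\nu_\theta$. $\square$

### 4.2 Two lineages

Let $Z_t=(Y_t,Y'_t)$ be the free system with two labels, and write $\xi^2=\xi\times\xi$. Each block $\xi$ has *red* rings at rate $\kappa_\xi$, namely those in which both labels take part if they are present. A *mark* at $\xi$ is a red ring of $\xi$ at a time when $Z\in\xi^2$. Immediately after it, $Z$ is uniform on $\xi^2$.

The two lineages coalesce at the first mark. Let $M$ be the total number of marks, and put $v(z)=P_z(M=0)$. The limiting moments above give
$$\int\nu_\theta(dx)\operatorname{Var}_{x_\eta}(f)=v(\eta,\eta)\operatorname{Var}_\theta(f).$$
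So $v>0$ everywhere implies coexistence. If $v\equiv0$, then $\Pi_\infty$ has a single group, and clustering holds.

Start $Z$ at $(0,0)$, and let $K_t,K'_t$ be the two heights from Lemma 4.1. Then $P(K_t\le i,K'_t\le j)=\exp(-t/\tau_{ij})$. Given the clocks, $Y_t$ lies in $o_k$ with probability $N^{k-K_t\vee k}$. It lies in a given $\zeta\sim o_k$ with probability $N^{k-K_t}1_{\{K_t>k\}}$. Use
$$N^{-j}=(1-N^{-1})\sum_{i\ge j}N^{-i}. \tag{4.2}$$
The expected time $T(\xi)$ that $Z$ spends in $\xi^2$ then satisfies
$$T(o_k)=(1-N^{-1})^2N^kg_k,\qquad T(\zeta)=(1-N^{-1})^2N^kg'_k\quad(\zeta\sim o_k),$$
because
$$\tau_{ij}-\tau_{ik}-\tau_{kj}+\tau_{kk}=\int_0^\infty P(k<K_t\le i,\ k<K'_t\le j)\,dt. \tag{4.3}$$
The law of $Z_t$ is constant on $\zeta^2$. Hence $T(\xi)=N^{2|\xi|-2k}T(\zeta)$ for $\xi\subset\zeta\sim o_k$.

## 5 Renormalization at finite $N$

We prove Theorem 3.5. Fix $\zeta$ and put $k=|\zeta|$. For a function $f$ on pairs of sites, let $\bar f(\xi)$ be its average over $\xi^2$.

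For two labels, the first ring of a block strictly containing $\zeta$ occurs at rate $2h_\zeta$, independently of the dynamics inside $\zeta$. For $z\in\zeta^2$, let $u(z)$ be the probability of no mark before this ring. By duality, the variance formula holds with $\pi^\zeta=1-\bar u(\zeta)$.

**Step 1: A variational formula.** Work in $\ell^2(\zeta^2)$. Let $P_\xi$ average the first coordinate over $\xi$ when it lies in $\xi$, and act as the identity otherwise. Define $P'_\xi$ likewise for the second coordinate. These are commuting orthogonal projections. Define a symmetric operator $A$ by
$$\langle f,Af\rangle=\sum_{\xi\subset\zeta}\Big\{m_\xi\big(\|f-P_\xi f\|^2+\|f-P'_\xi f\|^2\big)+q_\xi\|f-P_\xi P'_\xi f\|^2+\kappa_\xi N^{2|\xi|}\bar f(\xi)^2\Big\}.$$
Conditioning on the first ring gives $Au=2h_\zeta(1-u)$. Thus $u$ minimizes $Q(f)=\langle f,Af\rangle+2h_\zeta\|1-f\|^2$. Since $Q(u)=2h_\zeta\langle1-u,1\rangle=\langle u,A1\rangle$,
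$$\min Q=2h_\zeta N^{2k}\pi^\zeta=\sum_{\xi\subset\zeta}\kappa_\xi N^{2|\xi|}\bar u(\xi). \tag{5.1}$$

**Step 2: The tree network.** For a function $\varphi$ on the blocks inside $\zeta$, put $\varphi(\zeta^+)=1$, $\Delta_\xi=\varphi(\xi)-\varphi(\xi^+)$, and
$$\mathcal E(\varphi)=\sum_{\xi\subset\zeta}N^{2|\xi|}\big[2h_\xi\Delta_\xi^2+\kappa_\xi\varphi(\xi)^2\big]=2\sum_{\xi\subset\zeta}N^{|\xi|}\big[\hat c^{\,\xi}\Delta_\xi^2+\mu^\xi\varphi(\xi)^2\big].$$
Given $\varphi(\xi^+)=s$, the minimum of the terms indexed by blocks inside $\xi$ is $2N^{|\xi|}e^\xi s^2$. This follows from (2.1) by induction on the height. Hence $\min\mathcal E=2N^ke^\zeta$.

Put $J_\xi(\varphi)=\sum_{\xi'\subsetneq\xi}N^{2|\xi'|}\Delta_{\xi'}^2$. The definition of $h_\xi$ gives
$$\mathcal E(\varphi)=\sum_{\xi\subset\zeta}\big[(2m_\xi+q_\xi)J_\xi+\kappa_\xi N^{2|\xi|}\varphi(\xi)^2\big]+2h_\zeta\big[N^{2k}\Delta_\zeta^2+J_\zeta\big]. \tag{5.2}$$

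For $|\xi|\geq1$, let $O_\xi\subset\xi^2$ consist of the pairs lying in different children of $\xi$. The quantity $V_\xi(f)=\sum_{z\in\xi^2}(f(z)-\bar f(\xi))^2$ satisfies
$$V_\xi=\sum_{\xi':\,\xi'^+=\xi}\big[V_{\xi'}+N^{2|\xi'|}(\bar f(\xi')-\bar f(\xi))^2\big]+\sum_{z\in O_\xi}(f(z)-\bar f(\xi))^2. \tag{5.3}$$
In particular $V_\xi(f)\ge J_\xi(\bar f)$. Also $\|1-f\|^2=N^{2k}(1-\bar f(\zeta))^2+V_\zeta(f)$.

**Step 3: Lower bound.** On $\xi^2$, decompose orthogonally $f=\bar f(\xi)+f_1(\eta)+f_2(\eta')+f_{12}(\eta,\eta')$, where $f_{12}$ has zero row and column means. In this step the norms of these components are taken on $\xi^2$.

Expanding $f_1$ in its successive block averages gives
$$\|f_1\|^2=N^{|\xi|}\sum_{\xi'\subsetneq\xi}N^{|\xi'|}\big(\bar f_1(\xi')-\bar f_1(\xi'^+)\big)^2\ge NJ_\xi(\bar f_1),$$
and the same holds for $f_2$. Since $\sqrt{J_\xi}$ is a seminorm, Cauchy–Schwarz yields
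$$J_\xi(\bar f)\le\Big(\frac{\|f_1\|+\|f_2\|}{\sqrt N}+\|f_{12}\|\Big)^2\le\Big(\frac2N+\frac12\Big)\big(\|f_1\|^2+\|f_2\|^2+2\|f_{12}\|^2\big).$$
The last factor is at most $\|f-P_\xi f\|^2+\|f-P'_\xi f\|^2$. Moreover $\|f-P_\xi P'_\xi f\|^2\ge V_\xi\ge J_\xi$. Comparing with (5.2), we obtain $Q(f)\ge\frac N{N+4}\mathcal E(\bar f)$.

**Step 4: Upper bound.** Given $\varphi$, put $f(\eta,\eta)=\varphi(\eta)$, and on $O_\xi$ put
$$f=\varphi(\xi)-\frac1{N(N-1)}\sum_{\xi':\,\xi'^+=\xi}\Delta_{\xi'}.$$
By induction on the height, $\bar f=\varphi$. By Cauchy–Schwarz, the last sum in (5.3) is at most $\frac1{N-1}\sum_{\xi':\,\xi'^+=\xi}N^{2|\xi'|}\Delta_{\xi'}^2$. Hence $V_\xi\le\frac N{N-1}J_\xi$.

The value $f(\eta,\eta')$ depends only on the smallest block containing both sites. Therefore $P_\xi f=P'_\xi f=f$ outside $\xi^2$, and each of the three squared norms in the $\xi$-term of $\langle f,Af\rangle$ is at most $V_\xi$. So $Q(f)\le\frac N{N-1}\mathcal E(\varphi)$.

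We have proved
$$\tfrac N{N+4}\,2N^ke^\zeta\le\min Q\le\tfrac N{N-1}\,2N^ke^\zeta. \tag{5.4}$$
Together with (5.1), this is Theorem 3.5. $\square$

## 6 Dichotomy: coexistence versus clustering

### 6.1 Zero-one law

Let $\sigma_k$ be the first ring of a spine clock of height greater than $k$. Let $\bar\sigma_k$ be the first time by which both labels have had such a ring, where a joint ring counts for both. These times are finite and tend to infinity with $k$. Put
$$u_k(z)=P_z(\text{no mark before }\sigma_k),\qquad \beta_k=\frac1{2h_k}\sum_{j>k}\kappa_{o_j}.$$
Thus $\beta_k$ is the probability that the ring at $\sigma_k$ is red.

**Lemma 6.1.** *Either $M=\infty$ a.s. from every starting point, or $M<\infty$ a.s. from every starting point. In the second case $v>0$ everywhere, $\beta_k\to0$, and for all large $k$,*
$$v(z)\ge\tfrac18u_k(z),\qquad z\in o_{k+1}^2. \tag{6.1}$$

*Proof.* Start in $z\in o_{k+1}^2$. By Lemma 4.1, the law of $Z_{\bar\sigma_k}$ depends neither on $z$ nor on the history before $\sigma_k$. The same is therefore true of the probability $\varepsilon_k$ of a mark after $\bar\sigma_k$.

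Marks do not accumulate in finite time, so $\varepsilon_k\to P_z(M=\infty)$. This limit is thus independent of $z$. By Lévy's zero-one law it equals $0$ or $1$.

Suppose that it equals $0$. Then $v$ is positive somewhere, since otherwise every mark would be followed by another. Any pair of sites can be reached from any other by individual jumps without a mark, so $v>0$ everywhere. Starting from $(0,0)$, a red ring at $\sigma_k$ is a mark, so $\beta_k\to0$.

For (6.1), consider the first two spine rings above height $k$. Let $B$ be the event that one of the following occurs:

- The first ring is joint.
- The first ring is individual, it puts its label outside the $k$-block of the other label, and the second ring concerns the other label.

Given the history before $\sigma_k$, the event $B$ has probability at least $\frac12(1-N^{-1})\ge\frac14$.

On $B$, the time $\bar\sigma_k$ is one of these two rings. Between $\sigma_k$ and $\bar\sigma_k$, every block containing both labels is a spine block of height greater than $k$. So a mark in $[\sigma_k,\bar\sigma_k]$ requires one of the two rings to be red.

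The conditional probability of no mark from $\sigma_k$ onwards is therefore at least $\frac14-2\beta_k-\varepsilon_k$. This exceeds $\frac18$ for large $k$. $\square$

### 6.2 Arbitrary environments

*Proof of Theorem 3.1.* Every block is either on the spine or inside exactly one $\zeta\sim o_k$. Put
$$W'=\sum_k\kappa_{o_k}T(o_k)+\sum_k\sum_{\zeta\sim o_k}\sum_{\xi\subset\zeta}\kappa_\xi T(\xi)\,\bar u_k(\xi).$$
On $\zeta^2$, the function $u_k$ is the function $u$ of Section 5. By (5.1) and Section 4.2, the innermost sum equals $N^{-2k}T(\zeta)\min Q$. By (5.4), $W'$ and $W$ are comparable up to absolute constants.

Suppose that $W'<\infty$. Its first sum is the expected number of marks on the spine. Call a mark inside $\zeta\sim o_k$ *final* if no further mark occurs before the next spine ring above height $k$. The second sum is the expected number of final marks.

Every mark off the spine is final or is followed by a final mark. Hence all marks occur in a bounded time interval. So $M<\infty$ a.s., and coexistence holds.

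Conversely, suppose that $M<\infty$ a.s. Decomposing according to the last mark gives
$$\sum_\xi\kappa_\xi T(\xi)\,\bar v(\xi)=P_{(0,0)}(M\ge1)\le1. \tag{6.2}$$
For large $k$ and $\xi\subset\zeta\sim o_k$, (6.1) gives $\bar v(\xi)\ge\bar u_k(\xi)/8$. Also $u_k=1$ on pairs in different children of $o_{k+1}$, so $\bar v(o_{k+1})\ge1/16$.

Thus (6.2) bounds the sum of all but finitely many terms of $W'$. The remaining terms are finite by (6.2), since $v>0$. Hence $W'<\infty$, and Lemma 6.1 completes the proof. $\square$

*Proof of Corollary 3.2.* Put $\Gamma_k=\sum_{i\ge k}N^{-2i}/h_i$. We have $\tau_{ii}=1/(2h_i)$ and $\tau_{ij}\le1/h_{i\wedge j}$. Therefore
$$\tfrac12N^k\Gamma_k\le g_k\le4N^k\Gamma_k,\qquad g'_k\le4N^k\Gamma_{k+1}. \tag{6.3}$$
For $i=j$, the integrand in (4.3) is at least $\exp(-2h_it)\,[1-\exp(-(h_k-h_i)t)]^2$. Under the regularity condition, $h_k-h_i\ge\delta h_i$ for all $i>k$ and some $\delta>0$. In that case $g'_k$ is also bounded below by a constant times $N^k\Gamma_{k+1}$.

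Put $s_0=\mu^{o_0}$ and $s_k=N^k\mu^{o_k}+N^{k-1}\sum_{\zeta\sim o_{k-1}}e^\zeta$ for $k\geq1$. Then $W$ is at most a constant times
$$W''=\sum_k\Gamma_ks_k=\sum_i\frac{N^{-2i}}{h_i}\sum_{k\le i}s_k,$$
and it is comparable to $W''$ under the regularity condition.

Let $D_i=N^i(\mu^{o_i}+d^{o_i})$ and $x_i=N^{-2i}D_i/h_i$. The $x_i$ are the terms of the series in the corollary. By (2.1), $D_i=s_i+D_{i-1}/(1+x_{i-1})$. Hence
$$D_i\le\sum_{k\le i}s_k\le D_i\prod_{j<i}(1+x_j).$$
So $W''<\infty$ if and only if $\sum_ix_i<\infty$. $\square$

### 6.3 Occupation times

Let $\xi,\xi'\subset o_n$, where $n=\infty$ is allowed. Start $Z$ uniformly on $\xi^2$, and let $T_n(\xi,\xi')$ be the expected time spent in $\xi'^2$ before $\sigma_n$. Let $\xi\vee\xi'$ be the smallest block containing both, and define the deterministic quantity
$$G_n(\xi,\xi')=N^{|\xi'|}\sum_{i=|\xi\vee\xi'|}^n\frac{N^{-i}}{\hat c_i}.$$

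**Lemma 6.2.** *In every environment, $N^{-|\xi'|}T_n(\xi,\xi')\le G_n(\xi,\xi')$. Moreover, summing over blocks $\xi'\subset o_n$ of height $l$,*
$$\sum_{\xi'}G_n(\xi,\xi')\le\sum_{i=l}^n\frac1{\hat c_i},\qquad \sum_{\xi'}N^{-l}T_n(o_0,\xi')\ge\frac14\sum_{i=l}^n\frac1{\hat c^{\,o_i}}.$$

*Proof.* Put $j=|\xi\vee\xi'|$. Given the clocks, $Y_t\in\xi'$ has probability at most $N^{|\xi'|-K_t\vee j}$, and likewise for $Y'_t$. Bound the product of these probabilities by the mean of their squares. Before $\sigma_n$ we have
$$N^{-2(K_t\vee j)}\le\sum_{i=j}^nN^{-2i}1_{\{K_t\le i\}},$$
and $P(K_t\le i)\le\exp(-a_it)$. Integrating over $t$ gives the first bound.

The second bound holds because at most $N^{i-l}$ blocks of height $l$ satisfy $|\xi\vee\xi'|\le i$.

For the third, given the clocks, the labels share an $l$-block with probability $N^{l-K_t\vee K'_t\vee l}$. Apply (4.2), keep the terms with $i\le n$, and use $P(K_t\vee K'_t\le i)=\exp(-2h_it)$. $\square$

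Given numbers $0\le w^\xi\le\lambda^\xi$, keep each mark at $\xi$ independently with probability $w^\xi/\lambda^\xi$. Let $M_n$ count the kept marks before $\sigma_n$, starting from $(0,0)$. Write $E^\omega$ and $P^\omega$ for expectation and probability given the environment. The pair is uniform on $\xi^2$ after a mark at $\xi$, so
$$E^\omega M_n=\sum_\xi\frac{T_n(o_0,\xi)}{N^{|\xi|}}w^\xi,\qquad E^\omega[M_n(M_n-1)]=2\sum_{\xi,\xi'}\frac{T_n(o_0,\xi)}{N^{|\xi|}}w^\xi\,\frac{T_n(\xi,\xi')}{N^{|\xi'|}}w^{\xi'}. \tag{6.4}$$

### 6.4 Finite mean

*Proof of Theorem 3.3.* Put $p_k=\hat c_k^{-1}\sum_{l\le k}\lambda_l$ and $A_n=\sum_{k\le n}p_k$. If $A_\infty<\infty$, then Lemma 6.2 gives $\mathbb EE^\omega M\le A_\infty\sup_\xi\mathbb E\rho^\xi<\infty$. So coexistence holds a.s.

Suppose that $A_n\to\infty$. Put $\psi(\delta)=\sup_\xi\mathbb P(\rho^\xi<\delta)$ and $\bar b_k=\sum_{j>k}N^{-j}\lambda_j$. By (3.1), $\mathbb Eb_k\le C\bar b_k$ for some $C$. Fix $\varepsilon>0$. We use twice that events of probability at least $1-2\varepsilon$ occur infinitely often with probability at least $1-2\varepsilon$.

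**Case 1: $\bar b_k\ge a_k$ for infinitely many $k$.** Choose $\delta$ with $2\psi(\delta)\le\varepsilon$. By Markov's inequality, with probability at least $1-2\varepsilon$,
$$b_k\le C\bar b_k/\varepsilon\quad\text{and}\quad\sum_{j>k}N^{-j}\lambda_j1_{\{\rho^{o_j}<\delta\}}\le\bar b_k/2.$$
If also $\bar b_k\ge a_k$, then $\beta_k\ge\delta/(4+2C/\varepsilon)$. Hence, with probability at least $1-2\varepsilon$, $\beta_k$ does not tend to zero, and Lemma 6.1 gives clustering.

**Case 2: $\bar b_k<a_k$ for all large $k$.** Then $\mathbb Eh_k\le C_1a_k$ for all $k$ and some $C_1$. By Markov's inequality, $\sum_{k\le n}p_kh_k/a_k\le C_1A_n/\varepsilon$ with probability at least $1-\varepsilon$. On this event, Cauchy–Schwarz and Lemma 6.2 give
$$\sum_\xi N^{-|\xi|}T_n(o_0,\xi)\lambda_{|\xi|}\ge\frac14\sum_{k\le n}p_k\frac{a_k}{h_k}\ge\frac{\varepsilon A_n}{4C_1}.$$
The blocks with $\rho^\xi<\delta$ contribute at most $\sum_\xi G_n(o_0,\xi)\lambda_{|\xi|}1_{\{\rho^\xi<\delta\}}$, which has mean at most $\psi(\delta)A_n$.

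Choose $\delta$ with $\psi(\delta)\le\varepsilon^2/(8C_1)$, and take $w^\xi=\delta\lambda_{|\xi|}1_{\{\rho^\xi\ge\delta\}}$. With probability at least $1-2\varepsilon$,
$$E^\omega M_n\ge\gamma A_n,\qquad \gamma=\delta\varepsilon/(8C_1).$$
In every environment, (6.4) and Lemma 6.2 give $E^\omega M_n^2\le(1+2\delta A_n)E^\omega M_n$. By the Paley–Zygmund inequality, the last display therefore implies
$$P^\omega\big(M\ge\tfrac12\gamma A_n\big)\ge\frac{\gamma A_n}{4(1+2\delta A_n)}.$$
With probability at least $1-2\varepsilon$ this holds for infinitely many $n$. Then $P^\omega(M=\infty)>0$, and Lemma 6.1 gives clustering.

In both cases $\varepsilon$ was arbitrary. $\square$

### 6.5 Independent environments

*Proof of Theorem 3.4.* Put $w^\xi=\lambda^\xi\wedge\check c_{|\xi|}$ and $\bar w_l=\mathbb Ew^{o_l}$.

**Sufficiency.** Assume (3.3). Put $x_\xi=\lambda^\xi/\check c_{|\xi|}$ and $S_\xi=\sum_{\xi'\supset\xi}x_{\xi'}$, where the sum includes $\xi$. Since $R_l\ge1/\check c_l$, we have $\sum_l\mathbb E[x_{o_l}\wedge1]<\infty$. So a.s. $S_\xi$ is finite and tends to zero along every ancestral line.

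For $s\in(0,1)$ let
$$\mathcal B_s=\{\xi:\ S_{\xi^+}\le s<S_\xi\}.$$
Take $\xi\in\mathcal B_s$ of height $l$. Each strict ancestor $\xi'$ has $q_{\xi'}\le Cx_{\xi'}a_{|\xi'|}$, because $\check c_j\le\hat c_j$. Hence $b_{\xi'}\le Ca_{|\xi'|}$ for all $\xi'\supset\xi$.

Apply the calculation of Section 4.2 and the lower bound in (6.3) along the ancestral line of $\xi$. From any point of $\xi^2$, the expected time spent in $\xi^2$ is then at least $N^l/(C_2\check c_l)$, with $C_2$ depending only on $C$. By the strong Markov property and Lemma 6.2,
$$P^\omega(Z\text{ visits }\xi^2)\le C_2\,\check c_l\,G_\infty(o_0,\xi).$$
Moreover $\int_0^1\mathbb P(\xi\in\mathcal B_s)\,ds\le\mathbb E[x_\xi\wedge1]=\bar w_l/\check c_l$.

So the expected number of $\xi\in\mathcal B_s$ for which $\xi^2$ is visited, integrated over $s$, is at most $C_2\sum_lR_l\bar w_l<\infty$. Fix $s$ for which this expectation is finite. Each $\xi^2$ is occupied for a finite total time, by Lemma 6.2. Hence only finitely many marks occur inside blocks of $\mathcal B_s$.

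Every other block has $S_\xi\le s$, and so $\lambda^\xi=w^\xi$. The expected number of marks at these blocks is at most $\sum_lR_l\bar w_l$. Thus $M<\infty$ a.s.

**Necessity.** Since $\lambda^{o_0}>0$, (6.3) shows that $W<\infty$ requires $\Gamma_0<\infty$. If $\Gamma_0<\infty$, then every term of $W$ is finite. The terms with $k>n$ do not involve blocks inside $o_n$. So coexistence is a tail event, and it has probability $0$ or $1$.

Suppose that it has probability $1$. Since $b_k/h_k\le2C\beta_k\to0$, we have $h_k/a_k\to1$ a.s. It follows that $\inf_k\mathbb E[a_k/h_k]>0$. Together with $\Gamma_0<\infty$, it also follows that $\check c_l>0$, so $\bar w_0>0$.

If (3.3) fails, then $A_n=\sum_{k\le n}\hat c_k^{-1}\sum_{l\le k}\bar w_l\to\infty$. The quantity $T_n(o_0,\xi)$ depends only on the environment at spine blocks other than $\xi$, so it is independent of $w^\xi$. By (6.4) and Lemma 6.2,
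$$\mathbb EE^\omega M_n\ge\gamma A_n$$
for some $\gamma>0$.

For the second moment, bound $N^{-|\xi'|}T_n(\xi,\xi')$ by $G_n(\xi,\xi')$ throughout (6.4). Use independence when $\xi\ne\xi'$, and use $G_n(\xi,\xi)w^\xi\le1$ when $\xi=\xi'$. This gives
$$\mathbb EE^\omega M_n^2\le2A_n^2+3A_n.$$
By Paley–Zygmund, $M=\infty$ with positive probability, which is a contradiction. $\square$

## 7 Multi-scale analysis

### 7.1 The mean-field limit

*Proof of Theorem 3.6.* Put $m=m_\xi$. One unit of rescaled time is $N^k/c_{k-1}=N/m$. Fix a rescaled time horizon and a number $p$ of labels. Constants may depend on both.

By (4.1) and the Markov property, a mixed moment of $y_\xi$ at $p$ times is a functional of the coalescent in which the labels are inserted uniformly in $\xi$ at the corresponding backward times. We first show that the final partition converges in law to that of the dual of $Z^{c,d,\Lambda}_\theta$.

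**Step 1: Isolating the block.** By (3.4), with probability $1-o(1)$ the only spine clocks above $\xi$ that ring are the individual clocks of $o_{k+1}$. These have rescaled rate $c_k/c_{k-1}$. With probability $1-O(1/N)$, their destinations lie in distinct $k$-blocks different from $\xi$. They therefore freeze labels, at limiting rate $c$.

We may thus run the free system inside $\xi$, using only blocks contained in $\xi$, and superimpose the insertions and freezings. All labels can be run from time $0$. Indeed, by Lemma 4.1 each is uniform and independent of the others at its insertion time, given the clocks.

The joint clock of $\xi$ has bounded rescaled rate. The rates at which given sets of at least two labels take part in its events converge to those of the $\Lambda$-coalescent. It remains to study the marks, for each pair of labels, at blocks strictly inside $\xi$.

**Step 2: Regeneration.** Cut time into windows of unscaled length $\sqrt N/m$. There are $O(\sqrt N)$ of them. Define a modified system in which all labels are relocated independently and uniformly at the start of each window, and the joint clock of $\xi$ moves nobody. Use the same clocks and jump destinations otherwise.

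Call window starts and joint rings of $\xi$ *disturbances*. After a disturbance, the two systems agree again once every label has had an individual ring of $\xi$, unless another disturbance comes first. Such a recovery interval contains $O(1)$ individual rings of $\xi$ in expectation.

Given the clocks, at any time and in either system, a given pair shares a child of $\xi$ with probability $1/N$. The expected number of disturbances is $O(\sqrt N)$. Hence, with probability $1-O(N^{-1/2})$, no pair shares a child during any recovery interval. On this event the two systems have the same marks below $\xi$.

In the modified system the windows are i.i.d. They are also independent of the freezing clocks and of the joint clock of $\xi$.

**Step 3: One window.** An *encounter* of two labels is a maximal interval within a window during which they share a child and neither has an individual ring of $\xi$. All marks below $\xi$ occur during encounters.

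Let $H$ be the number of individual rings of $\xi$ in the window. It is Poisson with mean $p\sqrt N$. The labels make $p+H$ visits to children, and these children are independent and uniform given the clocks. At most $p^2+pH$ pairs of visits overlap in time. The events that such pairs choose the same child are pairwise independent, each with probability $1/N$. So the second factorial moment of the number of encounters is $O(1/N)$.

For a given pair, encounters start at unscaled rate $2m/N$. At the start, the pair is uniform on $\zeta^2$ for a uniformly chosen child $\zeta$. The encounter ends at rate $2m$. The two ends of the window alter expected counts by $O(1/N)$.

The hypotheses give $h_\zeta/m\to1$ and $\hat c^{\,\zeta}/c_{k-1}\to1$, and these ratios are the same for all children. Replacing the ending rate $2m$ by $2h_\zeta$ therefore changes probabilities by $o(1)$. By Theorem 3.5, an encounter contains a mark with probability
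$$\frac1N\sum_{\zeta:\,\zeta^+=\xi}\pi^\zeta+o(1)=\frac{d^\xi}{c_{k-1}}+o(1)=d+o(1).$$
Thus a given pair has a mark in the window with probability $(2d+o(1))/\sqrt N$, and the window contains two encounters with probability $O(1/N)$.

**Step 4: Finite-dimensional distributions.** Windows have rescaled length $N^{-1/2}$. By Step 3, the marked windows of the different pairs converge to independent Poisson processes of rate $2d$.

With probability $1-o(1)$, a marked window contains only one encounter, and no insertion, freezing or joint ring of $\xi$. Repeated marks in that encounter then have no further effect on the partition. This proves convergence of the partition.

Distinct leaders end at distinct sites with probability $1-o(1)$, and so they sample independent types with law $\theta$. All mixed moments therefore converge to those of $Z^{c,d,\Lambda}_\theta$.

**Step 5: Tightness.** Start two labels uniformly in $\xi$. Let $r_N(\delta)$ be the probability of a mark, or of a spine ring above $\xi$, within rescaled time $\delta$. The preceding steps give $\limsup_Nr_N(\delta)\le C\delta$.

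In the absence of a ring above $\xi$, the free pair stays uniform on $\xi^2$. Apply (4.1) with one and with two labels. For every initial state $x$ and every rescaled time $s\le\delta$, this gives
$$E_x\Big[\big(\langle y_\xi(X(sN/m)),f\rangle-\langle y_\xi(x),f\rangle\big)^2\Big]\le C\|f\|_\infty^2\,r_N(\delta).$$
By the strong Markov property, Aldous's criterion [A78] holds for each $f\in C(E)$. Since $\mathcal P(E)$ is compact, tightness of these real-valued processes implies tightness of the measure-valued process [J86]. $\square$

### 7.2 Stationary environments

*Proof of Corollary 3.7.* For fixed $k$, (3.4) follows from admissibility and dominated convergence. For the same reason, $\hat c_N^{\,\zeta}\to c_{|\zeta|}$. Here a subscript $N$ indicates that the definitions of Section 2.3 are applied with order $N$, using the first $N$ children of each block.

By Theorem 3.6 and a linear time change, it suffices to show that a.s., for all blocks $\zeta$ of height $k$,
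$$\mu^\zeta+d_N^\zeta\longrightarrow\mu_k\rho^\zeta+d_k.$$
This holds for $k=0$ by definition. Suppose that it holds at height $k$, and let $\zeta_0,\zeta_1,\dots$ be the children of a block $\xi$ of height $k+1$. Then a.s.
$$e_N^{\zeta_i}\longrightarrow e_\infty^{\zeta_i}:=\frac{c_k(\mu_k\rho^{\zeta_i}+d_k)}{c_k+\mu_k\rho^{\zeta_i}+d_k}.$$
For large $N$ we have $e_N^{\zeta_i}\le\hat c_N^{\,\zeta_0}\le2c_k$ for all $i$.

We now use Maker's argument [M40]. For each $n$, the sequence
$$U_i^{(n)}=2c_k\wedge\sup_{N\ge n}\big|e_N^{\zeta_i}-e_\infty^{\zeta_i}\big|,\qquad i\ge0,$$
is stationary, and $\mathbb EU_0^{(n)}\to0$ as $n\to\infty$. By Birkhoff's theorem, $d_N^\xi-\frac1N\sum_{i<N}e_\infty^{\zeta_i}\to0$ a.s. By ergodicity and (1.2), the last average converges to $d_{k+1}$. $\square$

## References

[A78] D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978), 335–340.

[BGPW14] A. Bendikov, A. Grigor'yan, C. Pittet and W. Woess, Isotropic Markov semigroups on ultra-metric spaces, *Russian Math. Surveys* 69 (2014), 589–680.

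[DGV95] D. A. Dawson, A. Greven and J. Vaillancourt, Equilibria and quasi-equilibria for infinite collections of interacting Fleming–Viot processes, *Trans. Amer. Math. Soc.* 347 (1995), 2277–2360.

[DGW05] D. A. Dawson, L. G. Gorostiza and A. Wakolbinger, Degrees of transience and recurrence and hierarchical random walks, *Potential Anal.* 22 (2005), 305–350.

[EK86] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[GH26] A. Greven and F. den Hollander, Continuum hierarchical Cannings process: I. Construction, duality and dichotomy, arXiv:2611.12641.

[GHK18] A. Greven, F. den Hollander and A. Klimovsky, The hierarchical Cannings process in random environment, *ALEA* 15 (2018), 295–351. Section numbers refer to arXiv:1703.03061.

[GHKK14] A. Greven, F. den Hollander, S. Kliem and A. Klimovsky, Renormalisation of hierarchically interacting Cannings processes, *ALEA* 11 (2014), 43–140.

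[J86] A. Jakubowski, On the Skorokhod topology, *Ann. Inst. H. Poincaré Probab. Statist.* 22 (1986), 263–285.

[L63] J. Lamperti, Wiener's test and Markov chains, *J. Math. Anal. Appl.* 6 (1963), 58–66.

[LP16] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[M40] P. T. Maker, The ergodic theorem for a sequence of functions, *Duke Math. J.* 6 (1940), 27–30.
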